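\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\title[Immersed rotationally symmetric self shrinkers]{Compactness and finiteness for immersed rotationally symmetric self shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complete immersed rotationally symmetric self shrinkers in $\R^{n+1}$ of entropy at most $\Lambda$ form a smoothly compact set. This holds for every finite $\Lambda$ when $n=2$ or $n$ is odd, and for $\Lambda\le 4$ in the remaining dimensions. In the same range all but finitely many of them are donuts, and the entropy takes only finitely many values.
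\end{abstract}
\maketitle

\section{Introduction}

An immersed hypersurface $M^n\to\R^{n+1}$ is a self shrinker if
\begin{equation}\label{se}
H=\frac{\langle X,\nu\rangle}{2}.
\end{equation}
Self shrinkers arise as blowups of the mean curvature flow, and one would like to know how many there are below a given entropy. Colding and Minicozzi \cite{CM2} proved smooth compactness for embedded self shrinkers in $\R^3$ with bounded genus and area growth. Embeddedness is essential to their method: two disjoint sheets that collapse together produce a positive Jacobi field, which no self shrinker has. Immersed sheets may cross, and then this argument gives nothing.

For hypersurfaces of revolution, Mramor \cite[Theorem 1.1]{Mr} proved that the closed embedded self shrinkers of entropy at most $\Lambda$ form a compact set when $\Lambda<2$. He also obtained finiteness results, using the analyticity of a Poincar\'e map. Ma, Muhammad and M{\o}ller \cite{MMM} showed that every complete embedded example has entropy less than $2.25$, and that the whole embedded class is compact. Recently Perdomo and Wei \cite{PW} proved that Angenent's donut \cite{Ang} is the only embedded $S^1\times S^{n-1}$ in this class. See also Duan \cite{Du} for $n=2$ and Peng \cite{Pe} for the reflection symmetric case. Together with the work of Kleene and M{\o}ller \cite{KM}, this classifies the embedded examples.

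Entropy at most $2$ forces embeddedness, so that range is now understood. Above $2$ there are many more examples: Drugan and Kleene \cite{DK} constructed infinitely many immersed spheres, planes, cylinders and donuts in every dimension. Ma and Muhammad \cite{MM} gave entropy bounds for immersed donuts, but we know of no compactness theorem for immersed examples.

Let $\Sh(n,\Lambda)$ be the set of complete connected immersed self shrinkers of revolution about a fixed axis through the origin, with entropy at most $\Lambda$. They need not be closed or embedded.

\begin{thm}\label{thm1}
Let $n=2$, or let $n\ge3$ be odd. Then for every $\Lambda<\infty$, each sequence in $\Sh(n,\Lambda)$ has a subsequence that converges smoothly to an element of $\Sh(n,\Lambda)$.
\end{thm}

Convergence is that of immersions, so no neck pinches off and no sheet is lost; see Section 2. In the remaining dimensions our argument leaves one very degenerate possibility, and it requires entropy greater than $4$.

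\begin{thm}\label{thm2}
Let $n\ge4$ be even. Then $\Sh(n,\Lambda)$ is compact in the same sense for $\Lambda\le4$.

For any $\Lambda<\infty$, a sequence in $\Sh(n,\Lambda)$ with no smoothly convergent subsequence must subconverge, away from the axis and with multiplicity at least $2$, to a nonembedded self shrinker $M$ that meets the axis. Moreover $M$ has a nonzero rotationally symmetric Jacobi field of at most linear growth, and its obstruction function \eqref{G} vanishes to order exactly $n-1$.
\end{thm}

Compactness has the following consequences.

\begin{thm}\label{thm3}
Let $n\geq2$ and $\Lambda<\infty$, and suppose that $n=2$, or $n$ is odd, or $\Lambda\le4$.
\begin{enumerate}
\item Only finitely many elements of $\Sh(n,\Lambda)$ are not diffeomorphic to $S^1\times S^{n-1}$.
\item The entropy takes only finitely many values on $\Sh(n,\Lambda)$.
\item Only finitely many donuts in $\Sh(n,\Lambda)$ have a profile curve that somewhere crosses orthogonally the line through the origin perpendicular to the axis.
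\item For every $n\ge2$ there is $\varepsilon_n>0$ such that $\Sh(n,2+\varepsilon_n)$ contains nothing but the plane, the round sphere, the round cylinder and Angenent's donut.
\end{enumerate}
\end{thm}

Item (4) uses \cite{PW}; nothing else in the paper does. By (1), when $n=2$ or $n$ is odd the entropies of the spheres, planes and cylinders of \cite{DK} tend to infinity. In particular, some bound on the entropy is necessary in Theorem \ref{thm1}.

The proof of compactness runs as follows. A degenerating profile curve travels back and forth along one limit curve, turning around near the axis or near infinity. At each turn the distance between the two sheets is determined by a flux, and the fluxes at the two ends of a sheet must balance. Such balancing is familiar from doubling constructions, for instance \cite{KY}. Since our sheets cross, we apply the maximum principle to a finite set of numbers that label the sheets. It shows that an analytic function must change sign and vanish to order $n-1\ge2$. This is impossible when $n=2$ or $n$ is odd.

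Two questions remain open. We do not prove compactness for even $n\geq 4$ and $\Lambda>4$. We also do not exclude continuous families of immersed donuts of constant entropy, so we do not prove that $\Sh(n,\Lambda)$ is finite.

\section{Background on entropy and profile curves}

The entropy of Colding and Minicozzi \cite{CM1} is
\[
\lambda(M)=\sup_{X_0,\tau>0}F_{X_0,\tau}(M),\qquad F_{X_0,\tau}(M)=(4\pi\tau)^{-n/2}\int_M e^{-|X-X_0|^2/4\tau}.
\]
Integrals are taken over the domain of the immersion. In particular we allow multiple covers of a donut and count them with multiplicity. A self shrinker of polynomial volume growth has $\lambda=F_{0,1}$. This is \cite[Lemma 7.10]{CM1}, whose proof applies to immersions.

\begin{lem}\label{two}
A connected properly immersed self shrinker of polynomial volume growth that is not embedded has $\lambda>2$.
\end{lem}
\begin{proof}
If $X_0$ has two preimages, the flow $\sqrt{-t}\,M$ has Gaussian density at least $2$ at $(X_0,-1)$. By Huisken's monotonicity formula \cite{H}, the Gaussian density ratios at this point lie between $2$ and $\lambda(M)$. If $\lambda(M)=2$ they are constant, so the flow is self similar about $(X_0,-1)$. It is also smooth there, so $M$ is a hyperplane, a contradiction.
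\end{proof}

We say that $M_i$ \emph{converges smoothly} to $M$ if two conditions hold. First, for large $i$ one can parametrize $M_i$ by $M$ so that the immersions converge in $C^\infty_{loc}$. Second, $\lambda(M_i)\to\lambda(M)$.

From now on we dilate by $1/\sqrt2$, so that \eqref{se} becomes $H=\langle X,\nu\rangle$. The Jacobi operator is then $\Delta-X\cdot\nabla+|A|^2+1$. Put $m=n-1$. Let $x$ be the coordinate along the axis, $r$ the distance to the axis, and $\rho=\sqrt{x^2+r^2}$. As observed in \cite{Ang}, profile curves of self shrinkers are the geodesics of the metric
\[
E^2(dx^2+dr^2),\qquad E=r^me^{-\rho^2/2},
\]
on the half plane $\{r>0\}$. In terms of Euclidean arclength and the tangent angle $\theta$,
\begin{equation}\label{ode}
\dot x=\cos\theta,\qquad \dot r=\sin\theta,\qquad \dot\theta=x\sin\theta-\Big(r-\frac mr\Big)\cos\theta .
\end{equation}
The plane, the sphere and the cylinder are $x=0$, $\rho=\sqrt n$ and $r=\sqrt m$.

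The Gaussian area $F_{0,1}$ is a dimensional constant times the length $\ell$ of the profile curve in this metric. Hence the profile curve of an element of $\Sh(n,\Lambda)$ is either a closed geodesic or a nonperiodic maximal geodesic, and $\ell\le L$ for a constant $L=L(n,\Lambda)$. Lemma \ref{ends} below shows that these hypersurfaces are proper and have polynomial volume growth. So their entropy is at most $\Lambda$ exactly when $\ell\le L$.

We use two results of Kleene and M{\o}ller.

\begin{thm}[{\cite[Theorems 2 and 3]{KM}}]\label{km}\leavevmode
\begin{enumerate}
\item A complete embedded self shrinker of revolution is the plane, the sphere, the cylinder, or an $S^1\times S^{n-1}$ with closed profile curve.
\item A solution of \eqref{ode} that is a graph over an interval $(d,\infty)$ of the $x$-axis is either the cylinder or asymptotic to a ray $r=\kappa x$ with $\kappa>0$.
\end{enumerate}
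\end{thm}

\section{Proof of Theorem \ref{thm1}}

In this section $n\ge2$ is arbitrary until the last paragraph. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\subsection*{Geodesics near the axis and near infinity}
We treat the axis and infinity together. There are two systems of coordinates $(t,y)$, with $t<T$ and $y\in J$, in which the metric is $\mu(t)^2b(y)^2(dt^2+dy^2)$. With $u=-\mu'/\mu$ and $v=-b'/b$, they are:
\begin{enumerate}
\item[(A)] $t=-r$, $y=x$, $T=0$ and $J=\R$. Here $\mu=r^me^{-r^2/2}$, $u=m/r-r$ and $v=y$.
\item[(B)] $t=\log\rho$, $y$ is the polar angle, $T=\infty$ and $J=(0,\pi)$. Here $\mu=\rho^ne^{-\rho^2/2}$, $u=\rho^2-n$ and $v=-m\cot y$.
\end{enumerate}
In both cases, near $T$, the function $u$ increases to $\infty$, the function $\mu$ decreases to $0$, and
\begin{equation}\label{mu}
\int^T\frac{dt}{u}<\infty,\qquad \int^T\frac{dt}{\mu}=\infty,\qquad \int_t^T\mu\le\frac{\mu(t)}{u(t)} .
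\end{equation}
For a graph $y=Y(t)$ put $q=Y'/\sqrt{1+Y'^2}$ and $\chi=\sqrt{1-q^2}$. The geodesic equation is
\begin{equation}\label{graph}
Y'=q/\chi,\qquad q'=uq-v(Y)\chi .
\end{equation}
The second equation can also be written $(\mu q)'=-\mu v(Y)\chi$. At a critical point of $t$ along a geodesic one has $\ddot t=-u$, in the arclength of $dt^2+dy^2$. So near $T$ every such point is a strict maximum.

Fix compact intervals $I,I'\subset J$ with $I$ in the interior of $I'$. Let $V$ bound $|v|$ and $|v'|$ on a convex complex neighbourhood of $I'$. Put
\[
\eta=\frac1{u(t_0)}+\int_{t_0}^T\frac{dt}u,
\]
which tends to $0$ as $t_0\to T$.

\begin{lem}\label{chart}
If $t_0$ is close enough to $T$, the following hold with $C$ independent of $t_0$.
\begin{enumerate}
\item A solution of \eqref{graph} on a subinterval of $[t_0,T)$ with values in $I'$ satisfies
\[
\int|Y'|\,dt+\int\frac{dt}{u\chi}\le C\eta .
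\]
\item For $a\in I'$ there is a solution $(Y^a,q^a)$ on $[t_0,T)$ with limit $Y^a(T)=a$. It depends analytically on $a$, and
\[
|q^a|+|\partial_aq^a|\le C/u,\qquad |Y^a-a|+|\partial_aY^a-1|\le C\eta .
\]
Every solution on $[t_0,T)$ with values in $I'$ is one of these.
\item Suppose a maximal geodesic contains a point with $t>t_0$ and $y\in I$. Then the component of its part in $\{t\ge t_0\}$ through this point has $y\in I'$. It is either the graph of some $Y^a$, or the union of two graphs over an interval $[t_0,t_*]$ that join at $t=t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a solution on $[t_1,t_2]$. Where $|q|\ge\frac12$ we have $|q|'\ge u/2-V\ge u/4$. So the set $\{|q|\geq\frac12\}$ is empty or an interval $[\bar t,t_2]$, and
\begin{equation}\label{steep}
\int_{\bar t}^{t_2}\frac{dt}{\chi}\le\frac4{u(\bar t)}\int_0^1\frac{dq}{\sqrt{1-q^2}}=\frac{2\pi}{u(\bar t)} .
\end{equation}
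Integrating $(\mu q)'$ and using \eqref{mu} gives
\[
|q(t)|\le\frac{\mu(t_2)}{\mu(t)}+\frac V{u(t)}\le e^{-u(t_0)(t_2-t)}+\frac V{u(t)} .
\]
Thus $\int|q|\le C\eta$. Since $\chi\geq\frac12$ where $|q|<\frac12$, part (1) follows.

(2) By (1), a solution on $[t_0,T)$ with values in $I'$ has a limit $a$. Also $\mu q\to0$. Hence
\begin{equation}\label{fix}
q(t)=\frac1{\mu(t)}\int_t^T\mu\,v(Y)\sqrt{1-q^2},\qquad Y(t)=a-\int_t^T\frac{q}{\sqrt{1-q^2}},
\end{equation}
and in particular $u|q|\le V$.

Regard \eqref{fix} as a fixed point problem for continuous complex valued $q$, with the norm $\|q\|=\sup u|q|$. Let $a$ range over a fixed complex neighbourhood of $I'$. On the ball $\|q\|\le2V$ we have $|Y-a|\le C\eta$. On this ball $Y$ and $\sqrt{1-q^2}$, measured in the supremum norm, are $C\eta$-Lipschitz functions of $q$. By \eqref{mu}, the first formula in \eqref{fix} therefore maps the ball to itself and is a contraction. The fixed point is holomorphic in $a$, and Cauchy's estimate bounds its derivative.

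(3) On the component, $t$ has at most one critical point. So the component consists of at most two graphs. By (1) and continuity it stays in $I'$, once $2C\eta$ is less than the distance from $I$ to $\partial I'$. Each graph therefore continues down to $t_0$. It continues up either to a critical point of $t$ or to $T$.
\end{proof}

We call the graph of $Y^a$ a \emph{regular end} with parameter $a$. We call the two joined graphs in (3) a \emph{neck}. By uniqueness, the regular end with parameter $a\in J$ does not depend on $I$, $I'$ or $t_0$.

In chart (B) a regular end is asymptotic to a cone. These are the ends found in \cite{KM}, together with the plane. In chart (A) we have $q^a=O(r)$. So the hypersurface is a $C^1$ graph across the axis, and it is smooth by elliptic regularity. We call this end a \emph{pole}. Elliptic regularity also shows that if $a_i\to a$, the corresponding hypersurfaces converge smoothly across the axis.

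\begin{lem}\label{ends}
A nonperiodic maximal geodesic of finite length is the cylinder or has two regular ends. There is a compact subset of $\{r>0\}$ that meets all such geodesics and all closed geodesics.
\end{lem}

\begin{proof}
Each half of a maximal geodesic of finite length eventually leaves every compact set. Suppose that along some sequence of its points either $r\to0$ with $x$ bounded, or $\rho\to\infty$ with the polar angle in a compact subset of $(0,\pi)$. Then Lemma \ref{chart}(3) applies at arbitrarily late times. The half geodesic cannot keep returning to the compact set $\{t=t_0,\ y\in I'\}$, so it terminates in a regular end.

Otherwise, after a reflection, $x\to\infty$ and $r/x\to0$. At a vertical tangent \eqref{ode} gives $\ddot x=-x$. So $x$ has no local minimum where $x>0$, and the curve is eventually a graph over the $x$-axis. By Theorem \ref{km}(2) it is the cylinder.

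The hypersurface is therefore proper in all cases, and $|X|$ attains its minimum on it. Since $(\Delta-X\cdot\nabla)|X|^2=2(n-|X|^2)$, the minimum is at most $\sqrt n$. Now apply Lemma \ref{chart} in chart (A) with $I=[-\sqrt n,\sqrt n]$. It shows that the profile curve has a point with $r\ge|t_0|$ and $\rho$ bounded in terms of $n$.
\end{proof}

\subsection*{Necks}
Fix a regular end with parameter $a_0$ in the interior of $I$, and fix $t_0$ close to $T$. Constants may now depend on $t_0$. Describe a nearby graph by its initial data $z=(y,q)$ at $t_0$, and let $z_0$ be the data of the fixed end. Define $a$ by $Y^a(t_0)=y$, and define the \emph{flux} by
\[
F(z)=q-q^a(t_0).
\]
Then $(y,F)$ are analytic coordinates near $z_0$, and the regular ends form the curve $\{F=0\}$. If $F(z)\ne0$, the graph is half of a neck. Let $\iota(z)$ be the initial data of the other half, and put $d=y(\iota(z))-y(z)$.

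\begin{lem}\label{neck}
Let $z$ be near $z_0$ with $F=F(z)\ne0$. Then $F(\iota(z))\asymp-F$, and $d$ has the sign of $F$. As $F\to0$, we have $d\to0$ and $d/F\to\infty$. Moreover
\begin{align}
c|F|^{1/m}\le|d|&\le C|F|^{1/m}\log(1/|F|)&&\text{in chart (A)},\label{RA}\\
|d|&\ge c/\log(1/|F|)&&\text{in chart (B)}.\label{RB}
\end{align}
\end{lem}

\begin{proof}
Let $Y$ be either graph of the neck, and let $Y^a$ be the regular end with $Y^a(t_0)=Y(t_0)$. We may assume $|q^a|\le\frac14$. Put $D=Y-Y^a$ and $W=\mu(q-q^a)$. By \eqref{graph},
\[
D'=\frac{hW}{\mu},\qquad 1\le h\le\frac C\chi,\qquad |W'|\le C\mu|D|+C(|q|+|q^a|)|W| .
\]
Here $h$ is a difference quotient of $q\mapsto q/\sqrt{1-q^2}$, and $C$ is independent of $t_0$. Since $D(t_0)=0$, Fubini's theorem, \eqref{mu} and Lemma \ref{chart}(1) give
\[
\int_{t_0}^{t_*}\mu|D|\le\sup|W|\int_{t_0}^{t_*}\frac{h(\tau)}{\mu(\tau)}\int_\tau^{t_*}\mu\,dt\,d\tau\le\sup|W|\int_{t_0}^{t_*}\frac hu\le C\eta\sup|W| .
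\]
Also $\int(|q|+|q^a|)\le C\eta$. For small $\eta$ it follows that
\[
\tfrac12\le W/W(t_0)\le2\quad\text{on }[t_0,t_*].
\]
At $t_*$ we have $q=\pm1$, with opposite signs on the two graphs. So the two fluxes have opposite signs, and both have modulus $\asymp\mu(t_*)$. In particular $t_*\to T$ as $F\to0$.

Put $\omega=\mu(t_*)\int_{t_0}^{t_*}dt/\mu$. The equation for $D'$ shows that $D(t_*)$ has the sign of the flux of its graph. Together with \eqref{steep} it gives
\begin{equation}\label{Dest}
c\,\omega\le|D(t_*)|\le C\big(\omega+1/u(\bar t)\big),
\end{equation}
where $[\bar t,t_*]=\{|q|\ge\frac12\}$. On this interval $\mu\le4|W|$, so $\mu(\bar t)\le C\mu(t_*)$.

Let $a,D$ belong to the graph with data $z$, and let $\tilde a,\tilde D$ belong to the other graph. The two graphs agree at $t_*$, so
\[
Y^{\tilde a}(t_*)-Y^a(t_*)=D(t_*)-\tilde D(t_*).
\]
Both terms on the right have the sign of $F$. Since $\partial_aY^a\asymp1$, the number $d$ has the sign of $F$, and $|d|\asymp|D(t_*)|+|\tilde D(t_*)|$.

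As $t_*\to T$ we have $\bar t\to T$, and $\omega\to0$ by l'H\^opital's rule. By \eqref{mu}, $\omega/\mu(t_*)\to\infty$. Hence $d\to0$ and $d/F\to\infty$.

Restricting the integral in $\omega$ to $[t_*-1/u(t_*),t_*]$ gives $\omega\ge1/(e\,u(t_*))$. In chart (B), $u(t_*)\asymp\log(1/|F|)$, which proves \eqref{RB}. In chart (A), put $\varepsilon=-t_*$. Then $|F|\asymp\varepsilon^m$, both $1/u(t_*)$ and $1/u(\bar t)$ are $\asymp\varepsilon$, and $\omega\le C\varepsilon\log(1/\varepsilon)$. So \eqref{RA} follows from \eqref{Dest}.
\end{proof}

\subsection*{Sheets}
Let $\sigma$ be a geodesic with two regular ends, labelled $+$ and $-$. Set up the construction above at each end. This gives spaces $S_\pm$ of initial data, with coordinates $(y_\pm,F_\pm)$ that we centre at $\sigma$, and maps $\iota_\pm$.

A \emph{sheet} is an unoriented geodesic arc close to $\sigma$ that runs between the two curves $\{t=t_0\}$. A sheet is determined by its data at either end. So $S_+$ and $S_-$ are identified near $0$ by an analytic diffeomorphism, and we call the common space $S$. Put $\Cc_\pm=\{F_\pm=0\}\subset S$. At its $\pm$ end, a sheet $z$ continues as a regular end if $z\in\Cc_\pm$. Otherwise it continues through a neck to the sheet $\iota_\pm(z)\neq z$.

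\begin{lem}\label{limits}
Let $\gamma_i$ be the profile curves of $M_i\in\Sh(n,\Lambda)$. Suppose that a sequence of unit tangent vectors of the $\gamma_i$ converges to a tangent vector of a maximal geodesic $\sigma$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item $\sigma$ is periodic, and $M_i$ converges smoothly to a donut whose profile curve covers $\sigma$.
\item $\sigma$ has two regular ends. For a fixed $N\ge1$, the curve $\gamma_i$ consists of $N$ sheets, all tending to $0$ in $S$, together with their necks and regular ends. Also $N\ell(\sigma)\le L$. If $N=1$, then $M_i$ converges smoothly to the hypersurface generated by $\sigma$.
\item $\sigma$ is the cylinder.
\end{enumerate}
In cases (1) and (2), every other limit of unit tangent vectors of the $\gamma_i$ is tangent to $\sigma$.
\end{lem}

\begin{proof}
Suppose $\sigma$ has a compact arc of length greater than $L$. Then $\gamma_i$ is closed for large $i$. The lengths $\ell(\gamma_i)$ are bounded below because $\lambda\ge1$, so they subconverge to a period of $\sigma$. This is case (1).

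Otherwise $\ell(\sigma)\le L$. By Lemma \ref{ends} we may assume that $\sigma$ has two regular ends. Then $\gamma_i$ contains a sheet that tends to $0$. By Lemma \ref{neck}, $\iota_\pm(z)\to0$ as $z\to0$. So for large $i$ we can follow $\gamma_i$ in both directions through any prescribed number of sheets, unless it terminates in a regular end first. Each sheet has length bounded below. After a bounded number of steps, therefore, $\gamma_i$ has terminated in both directions or has completed a period. A period contains a whole number of sheets, because $\sigma$ never repeats a tangent line element.

Each sheet, with the graphs attached to it up to any fixed $t<T$, converges to the corresponding arc of $\sigma$. The remaining parts of $\gamma_i$ leave every compact set as $t\to T$. This gives $N\ell(\sigma)\le L$ and the last assertion.

If $N=1$ there is no neck. Then both ends of $\gamma_i$ are regular and their parameters converge. Lemma \ref{chart}(2) gives convergence of the immersions and of the lengths.
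\end{proof}

\subsection*{The cylinder}
We next dispose of case (3). Among embedded self shrinkers the cylinder is isolated, by Colding, Ilmanen and Minicozzi \cite{CIM}. The underlying reason is a quadratic obstruction to its neutral Jacobi fields; see \cite{CM3}. We need a version that allows several sheets. We detect the obstruction with the function $Z$ below, a multiple of which is used for a different purpose in \cite[Section 3]{PW}.

\begin{lem}\label{cyl}
In case (3) of Lemma \ref{limits}, $\gamma_i$ is the cylinder for all large $i$.
\end{lem}

\begin{proof}
Suppose not, and pass to a subsequence in which no $\gamma_i$ is the cylinder. By the last assertion of Lemma \ref{limits}, every limit of unit tangent vectors of the $\gamma_i$ is tangent to the cylinder.

The points where $\gamma_i$ crosses $\{x=0\}$ stay in a compact set. Otherwise Lemma \ref{chart}(3) would give points of $\gamma_i$ on a fixed compact arc $\{t=t_0,\ y\in I'\}$ disjoint from the cylinder. So near every crossing, $\gamma_i$ is a graph $r=\sqrt m+y(x)$ with $|y(0)|+|y'(0)|$ uniformly small. The length bound allows only finitely many crossings. Choose one at which $\delta=|y(0)|+|y'(0)|$ is largest. Then $0<\delta\to0$. After a reflection we may assume $y'(0)\le0$.

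In this proof write $p=y'$, $q=p/\sqrt{1+p^2}$ and $v=r-m/r$. Then
\[
p'=(1+p^2)(xp-v).
\]
While $|y|\le\sqrt m/4$ we have $0<dv/dr\le3$, and hence $|v|\le3|y|$. Differentiating the equation gives $(Eq')'=-mEq/r^2$, and $E'=-(x+vp)E$. Therefore
\begin{equation}\label{Z}
Z:=E(xq'-q)\qquad\text{satisfies}\qquad Z'=E\,q\,v\Big(\frac xr+p\Big),\qquad Z(0)\ge0 .
\end{equation}
Fix a large $x_0\ge20$, depending only on $n$. We call a point $x\ge x_0$ \emph{slow} if $x|p|<2|v|$, and \emph{fast} otherwise. We first record the behaviour in each regime, valid while $|y|\le\sqrt m/4$.

On an interval $[x_0,x_1)$ of slow points we have $|y'|\le6|y|/x$. Hence
\begin{equation}\label{slow}
|y|\le|y(x_0)|(x/x_0)^6,\qquad |Z|\le Cx|y|e^{-x^2/2},\qquad |Z'|\le Cy^2e^{-x^2/2},
\end{equation}
with $C=C(n)$.

At a fast point $p\ne0$, since $\gamma_i$ is not the cylinder, and
\begin{equation}\label{fast}
\tfrac12x|p|(1+p^2)\le|p|'\le\tfrac32x|p|(1+p^2).
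\end{equation}
Thus $(x|p|)'\ge x^2|p|/2>6|p|\ge2|v'|$, so all later points are fast as well.

Suppose $x_1$ is fast and $y(x_1)$, $p(x_1)$ are $o(1)$. By \eqref{fast}, $y$ is monotone from $x_1$ on and varies by at most $\pi/x_0$. So $|y|$ stays below $\sqrt m/4$. Also $(\log|q|)'\ge x/2$. The graph therefore ends with a vertical tangent at some $x=R$. The two inequalities in \eqref{fast} give
\begin{equation}\label{cap}
R^2\le x_1^2+4\log\frac1{|q(x_1)|},\qquad |y(R)-y(x_1)|\ge\frac2{3R}\Big(\frac\pi2-o(1)\Big)\ge\frac1R .
\end{equation}

\emph{Step 1. The chosen graph ends at some $R\le C\sqrt{\log(1/\delta)}$.}
Along a subsequence, $y/\delta$ converges locally smoothly to a solution of
\[
w''-xw'+2w=0,\qquad |w(0)|+|w'(0)|=1 .
\]
We claim that $Z\ge c\delta^2$ from $x_0$ up to the first fast point, as long as $|y|\le\sqrt m/4$.

If $w'(0)\ne0$, then $Z(0)\ge c\delta$. By \eqref{Z} and \eqref{slow}, $Z$ changes only by $O(\delta^2)$, and the claim holds.

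If $w'(0)=0$, then $w=\pm(x^2-1)$. By \eqref{Z},
\[
\liminf_{i\to\infty}\frac{Z(x_0)}{\delta^2}\ge c_n\int_0^{x_0}x^2(x^2-1)e^{-x^2/2}\,dx,\qquad c_n>0 .
\]
The integral tends to $\sqrt{2\pi}$ as $x_0\to\infty$. Also $|y(x_0)|\le\delta x_0^2$ for large $i$. So by \eqref{slow}, $Z$ loses at most $C\delta^2\int_{x_0}^\infty x^{12}e^{-x^2/2}dx$ on the slow interval. The claim follows if $x_0$ was chosen large enough.

On the slow interval we now have $c\delta^2\le Z\le C\delta x^7e^{-x^2/2}$. This forces $x\le C\sqrt{\log(1/\delta)}$, and then $y=o(1)$ by \eqref{slow}. So there is a first fast point $x_1\le C\sqrt{\log(1/\delta)}$, and $y$ and $p$ are $o(1)$ there. At this point
\[
c\delta^2\le Z\le CEx_1^2|p|\le C|p| .
\]
Step 1 now follows from \eqref{cap}.

\emph{Step 2. The contradiction.}
After the vertical tangent, $\gamma_i$ moves to the left. It remains a graph while $x>0$, because $x$ has no local minimum there. It cannot terminate before crossing $\{x=0\}$. Indeed, by \eqref{fix}, $x$ increases towards a pole with $a>0$. A pole with $a=0$, or a conical end along which $x$ is bounded, belongs to the plane. So we obtain a second graph $\tilde y$ over $[0,R]$. By the choice of the first crossing, $|\tilde y(0)|+|\tilde y'(0)|\le\delta$.

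Each of the two graphs is $O(\delta)$ in $C^1([0,x_0])$. By \eqref{slow} and Step 1, each has size $O(\delta R^6)=o(1/R)$ up to its first fast point, where its slope is $o(1)$. By \eqref{cap}, the value of each graph at $R$ therefore has the same sign as its slope near $R$. But $y(R)=\tilde y(R)$, and the two slopes tend to infinities of opposite signs. This is a contradiction.
\end{proof}

\subsection*{Balancing}
It remains to consider case (2) of Lemma \ref{limits} with $N\ge2$.

If the curves $\Cc_+$ and $\Cc_-$ are tangent at $0$, we use the coordinates $\xi=y_+$ and $F_+$ on $S$. Then
\begin{equation}\label{G}
\Cc_-=\{F_+=G(\xi)\},\qquad G(0)=G'(0)=0,
\end{equation}
for an analytic function $G$. We call $G$ the \emph{obstruction function} of $\sigma$. Its order of vanishing is the order of contact of the two curves, so it does not depend on the choices made.

\begin{lem}\label{balance}
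Suppose case (2) of Lemma \ref{limits} holds with $N\ge2$. Then $\sigma$ has a pole, the curves $\Cc_+$ and $\Cc_-$ are tangent at $0$, and $G$ vanishes to order exactly $m$. Moreover $m$ is odd and $m\ge3$.
\end{lem}

\begin{proof}
Let $\mathcal Z\subset S$ be the set of sheets of $\gamma_i$. It has at most $N$ elements and tends to $0$. It is connected through necks, and every element has at least one neck.

Suppose first that $\Cc_+$ and $\Cc_-$ are transverse. Then $(F_+,F_-)$ are coordinates on $S$. Let $\Phi>0$ be the largest value of $|F_+|$ or $|F_-|$ on $\mathcal Z$. Then $\mathcal Z$ has diameter $O(\Phi)$. But by Lemma \ref{neck}, the neck that realizes $\Phi$ has $|d|/\Phi\to\infty$. So the two curves are tangent.

\emph{Step 1. Signs.}
The geodesic flow preserves the canonical symplectic form. On $\{t=t_0\}$ this form is $\mu b\,dq\wedge dy$ for geodesics along which $t$ increases. It is $-\mu b\,dq\wedge dy$ for geodesics along which $t$ decreases. An oriented sheet leaves one end and approaches the other. So the change of coordinates from $(y_+,F_+)$ to $(y_-,F_-)$ reverses orientation.

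By tangency, $\partial F_-/\partial y_+=0$ at the origin. Hence $\partial y_-/\partial y_+$ and $\partial F_-/\partial F_+$ have opposite signs there. Lemma \ref{neck} is unaffected if we replace $(y_-,F_-)$ by $(-y_-,-F_-)$. So we may assume that the first derivative is positive and the second negative. Define
\[
f_+=F_+,\qquad f_-=G(\xi)-F_+ .
\]
Then $f_-\asymp F_-$, and
\begin{equation}\label{bal}
f_++f_-=G(\xi).
\end{equation}
Across a neck at the $-$ end, the change in $F_-$ is negligible compared with the change in $y_-$. So the change in $\xi$ is $\asymp$ the change in $y_-$. Thus at both ends Lemma \ref{neck} holds with $f_\pm$ in place of $F$ and with $d$ equal to the change in $\xi$.

\emph{Step 2. The maximum principle.}
At a sheet where $\xi$ takes its maximum $\xi_{\max}$ over $\mathcal Z$, no neck increases $\xi$. So $f_+\le0$ and $f_-\le0$ there, and they do not both vanish. By \eqref{bal}, $G(\xi_{\max})<0$. In the same way $G(\xi_{\min})>0$.

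So $G$ is not identically zero, and it vanishes to some finite order $k\ge2$. Both $\xi_{\min}$ and $\xi_{\max}$ tend to $0$. It follows that $k$ is odd, and that $\xi_{\min}<0<\xi_{\max}$.

Let $\delta=\max_{\mathcal Z}|\xi|$, attained at $z_*$. The two fluxes of $z_*$ do not have opposite signs, so
\begin{equation}\label{top}
|f_+(z_*)|+|f_-(z_*)|=|G(\xi(z_*))|\asymp\delta^k .
\end{equation}
A flux changes in modulus by a bounded factor across its neck. Also $|f_++f_-|\le C\delta^k$ on $\mathcal Z$. By induction along the at most $N$ sheets,
\begin{equation}\label{all}
|f_\pm|\le C\delta^k\quad\text{on }\mathcal Z .
\end{equation}

\emph{Step 3. The order of vanishing.}
Every neck has $|d|\le2\delta$. By \eqref{RB}, all fluxes at a conical end of $\sigma$ are at most $e^{-c/\delta}=o(\delta^k)$. By \eqref{top}, then, $\sigma$ has a pole at which the flux of $z_*$ has modulus $\asymp\delta^k$. The rest of the argument is symmetric in the two ends, so suppose this is the $+$ end. The lower bound in \eqref{RA} gives $\delta^{k/m}\le C\delta$. Hence $k\ge m$.

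Suppose $k>m$. By \eqref{all} and the upper bound in \eqref{RA}, every neck at a pole has
\[
|d|\le C\delta^{k/m}\log(1/\delta)=o(\delta).
\]
If both ends of $\sigma$ are poles, this gives $\xi_{\max}-\xi_{\min}=o(\delta)$. That contradicts $\xi_{\max}-\xi_{\min}\ge\delta$.

If the $-$ end is conical, put $z'=\iota_+(z_*)$. Then $\xi(z')=(1+o(1))\xi(z_*)$, and $f_-=o(\delta^k)$ on $\mathcal Z$. By \eqref{bal}, both $f_+(z')$ and $f_+(z_*)$ equal $(1+o(1))G(\xi(z_*))$. But these two fluxes have opposite signs by Lemma \ref{neck}, again a contradiction.

Hence $k=m$. Since $k$ is odd and $k\ge2$, the lemma follows.
\end{proof}

We can now prove Theorem \ref{thm1}. Let $M_i\in\Sh(n,\Lambda)$. By Lemma \ref{ends}, a sequence of unit tangent vectors of the profile curves subconverges. By Lemmas \ref{limits} and \ref{cyl}, a subsequence of $M_i$ converges smoothly to an element of $\Sh(n,\Lambda)$, unless case (2) holds with $N\ge2$. By Lemma \ref{balance}, that case requires $n-1$ to be odd and at least $3$. This is false when $n=2$ or $n$ is odd. \qed

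\section{Proof of Theorem \ref{thm2}}

Let $n\ge4$ be even, and let $M_i\in\Sh(n,\Lambda)$ have no smoothly convergent subsequence. By the previous paragraph, a subsequence is in case (2) of Lemma \ref{limits} with $N\ge2$. Let $M$ be the hypersurface generated by $\sigma$. The subsequence converges to $M$ away from the axis with multiplicity $N$. By Lemma \ref{balance}, $M$ has a pole, $\Cc_+$ and $\Cc_-$ are tangent, and $G$ vanishes to order $n-1$.

A common tangent vector of $\Cc_+$ and $\Cc_-$ defines a nonzero rotationally symmetric Jacobi field $\psi$ on $M$. On each end, $\psi$ is a constant multiple of the normal variation given by $\partial_aY^a$. By Lemma \ref{chart}(2), $\psi$ is Lipschitz near a pole, so it extends smoothly across the pole. On a conical end, $\psi$ grows at most linearly.

If $M$ were embedded, it would be the sphere or the plane, by Theorem \ref{km}(1). On the sphere the Jacobi equation is $\Delta\psi=-2\psi$. The eigenvalues of $-\Delta$ are $j(j+n-1)/n$ for $j\ge0$, and none of them equals $2$. On the plane the equation is $(\Delta-X\cdot\nabla)\psi=-\psi$. Its solutions of polynomial growth are the linear functions, and no nonzero linear function is rotationally symmetric. So $M$ is not embedded.

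By Lemmas \ref{limits} and \ref{two}, $\Lambda\ge N\lambda(M)>4$. This proves both assertions of the theorem. \qed

\section{Proof of Theorem \ref{thm3}}

Under the hypotheses of the theorem, Sections 3 and 4 show that $N=1$ whenever case (2) of Lemma \ref{limits} occurs. We combine this with analyticity. This use of the Poincar\'e map comes from \cite{Mr}, where the idea is credited to Angenent.

(1) Fix one of the two charts. For $a\in J$, let $\gamma^a$ be the maximal geodesic that has the regular end with parameter $a$. Put
\[
P=\{a\in J:\ \ell(\gamma^a)\le L\}.
\]
By Lemma \ref{ends} it suffices to show that $P$ is finite.

Given $a_i\in P$, a subsequence of $\gamma^{a_i}$ falls under Lemma \ref{limits}. Case (1) is impossible because these curves are not closed. Case (3) is impossible by Lemma \ref{cyl}. So we are in case (2) with $N=1$, and $a_i$ converges to a parameter of an end of the limit. Thus $P$ is compact, and so is its set $P'$ of accumulation points.

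Let $a\in P'$. Take $\sigma=\gamma^a$, with the given end labelled $+$. Since $N=1$, the points of $P$ near $a$ give sheets in $\Cc_+\cap\Cc_-$. So the analytic function $F_-|_{\Cc_+}$ has a nonisolated zero, and it vanishes identically near $0$. Hence $\gamma^{a'}$ has two regular ends for all $a'$ near $a$.

The length of $\gamma^{a'}$ is independent of $a'$, by the first variation formula. Indeed, the boundary term at each end is a bounded multiple of $\mu\,b\,q^a\,\partial_aY^a$, which tends to $0$ as $t\to T$. Therefore $P'$ is open. A compact open subset of the open interval $J$ is empty. So $P$ is finite.

(2) Suppose $M_i\in\Sh(n,\Lambda)$ have pairwise distinct entropies. By (1) and compactness, we may assume that they are donuts converging smoothly to a donut. Let $\gamma$ be the profile curve of the limit.

Take an analytic transversal to the geodesic flow at a unit tangent vector $z_0$ of $\gamma$. Let $\mathcal P$ be the return map after a time $\tau$ close to $\ell(\gamma)$. Both $\mathcal P$ and $\tau$ are analytic. The semianalytic set
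\[
\{z:\ \mathcal P(z)=z,\ \tau(z)\ne\tau(z_0)\}
\]
accumulates at $z_0$. By the curve selection lemma \cite{Lo}, it contains an analytic arc that issues from $z_0$. But $\tau$ is constant along any arc of fixed points, by the first variation formula. This is a contradiction.

(3) Let $Q$ be the set of $r>0$ for which the geodesic through $(0,r)$ with horizontal tangent closes up within length $L$. By Theorems \ref{thm1} and \ref{thm2}, $Q$ is a compact subset of $(0,\infty)$.

Suppose distinct points $r_i\in Q$ converge to $r$. After passing to a subsequence, the lengths of the corresponding closed geodesics converge to a period $\ell\le L$ of the limit. Use $\{x=0\}$ as the transversal, with coordinates $(r,\theta)$. Let $\mathcal P$ be the return map after a time close to $\ell$. It fixes $(r_i,0)$ for large $i$. By analyticity it fixes $(r',0)$ for all $r'$ near $r$. The return time along this arc of fixed points is constant and equal to $\ell$.

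So the accumulation points of $Q$ form a compact open subset of $(0,\infty)$, and there are none. Thus $Q$ is finite. Each of these closed geodesics has only finitely many covers of length at most $L$.

(4) By Lemma \ref{two}, every nonembedded element of $\Sh(n,4)$ has entropy greater than $2$. By (2), these entropies take finitely many values. So for some $\varepsilon_n\in(0,2)$, every element of $\Sh(n,2+\varepsilon_n)$ is embedded. By Theorem \ref{km}(1), such an element is the plane, the sphere, the cylinder or an embedded donut. Every embedded self shrinking donut of revolution is Angenent's, by \cite[Theorem 1.2]{PW}. \qed

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, \emph{Shrinking doughnuts}, in Nonlinear diffusion equations and their equilibrium states, 3 (Gregynog, 1989), Birkh\"auser, Boston, 1992, 21--38.

\bibitem{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 363--382.

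\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Smooth compactness of self-shrinkers}, Comment. Math. Helv. \textbf{87} (2012), 463--475.

\bibitem{CM3} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and {\L}ojasiewicz inequalities}, Ann. of Math. \textbf{182} (2015), 221--285.

\bibitem{DK} G. Drugan and S. J. Kleene, \emph{Immersed self-shrinkers}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7213--7250.

\bibitem{Du} X. Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in $\R^3$}, arXiv:2612.01802.

\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{KY} N. Kapouleas and S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. \textbf{132} (2010), 257--295.

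\bibitem{KM} S. Kleene and N. M. M{\o}ller, \emph{Self-shrinkers with a rotational symmetry}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3943--3963.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.

\bibitem{MM} J. M. S. Ma and A. Muhammad, \emph{Entropy bounds for self-shrinkers with symmetries}, arXiv:2306.12171.

\bibitem{MMM} J. M. S. Ma, A. Muhammad and N. M. M{\o}ller, \emph{Entropy bounds, compactness and finiteness theorems for embedded self-shrinkers with rotational symmetry}, arXiv:2202.08641.

\bibitem{Mr} A. Mramor, \emph{Compactness and finiteness theorems for rotationally symmetric self shrinkers}, arXiv:2002.03465.

\bibitem{Pe} P. Peng, \emph{On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution}, arXiv:2612.06287.

\bibitem{PW} O. Perdomo and G. Wei, \emph{Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.

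\end{thebibliography}

\end{document}
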